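\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Prime decomposition for noncompact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, in terms of their summands, the oriented 3-manifolds that are locally finite connected sums of irreducible manifolds. The summands may be noncompact and of infinitely many types. Bessi\`eres--Besson--Maillot had treated closed summands of finitely many types. As an application, we list without repetition the oriented 3-manifolds that carry a complete metric of uniformly positive scalar curvature. We also characterize the manifolds that admit such a decomposition, and we prove a proper homotopy rigidity theorem for sums of closed manifolds.
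\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected, oriented 3-manifold without boundary, and let $E(M)$ be its space of ends. Diffeomorphisms preserve orientation unless we say otherwise. When $M$ is closed, the Kneser--Milnor theorem \cite{milnor} says that $M$ is classified by its prime summands. This paper extends that classification to noncompact $M$. The best result in this direction known to us is the following \cite{bbm}.

\begin{thm}[Bessi\`eres--Besson--Maillot]\label{thm:bbm}
Fix finitely many closed, oriented, prime $3$-manifolds $N_1,\ldots,N_k$. A locally finite connected sum $M$ of copies of these is determined by the number of copies of each $N_i$, the space $E(M)$, and, for each $i$, the set of ends at which copies of $N_i$ accumulate.
\end{thm}

This leaves open the classification when there are infinitely many types of summand, where these invariants do not suffice. It also leaves open the case of noncompact summands, which are allowed in the work of Scott \cite{scott}. Our main result settles both cases.

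A \emph{sphere system} $S\subset M$ is a locally finite union of disjoint embedded 2-spheres. Let $M_S$ be the result of cutting along $S$ and gluing a ball, called a \emph{cap}, to each new boundary sphere. The components of $M_S$ are the \emph{pieces}. We call $S$ \emph{filling} if every piece is irreducible, and we call $M$ \emph{decomposable} if it has a filling system. The pieces other than $S^3$ and $\R^3$ are then the \emph{summands}, and $P_S$ denotes their disjoint union. A sequence in $P_S$ \emph{tends to} $e\in E(M)$ if it converges to $e$ in $M$, where a point in a cap is replaced by the corresponding sphere of $S$.

Two further invariants account for $S^1\times S^2$. Let $g(M)\in\{0,1,\ldots,\infty\}$ be the supremum of the number of disjoint embedded spheres whose union does not separate $M$. Let $H(M)\subset E(M)$ be the set of ends $e$ such that every neighborhood of $e$ contains an embedded sphere that does not separate $M$.

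\begin{thm}\label{thm:main}
Let $M,M'$ be connected, oriented $3$-manifolds with filling sphere systems $S,S'$. A homeomorphism $\eta:E(M)\to E(M')$ is induced by a diffeomorphism $M\to M'$ if and only if the following hold.
\begin{enumerate}
\item[(i)] $g(M)=g(M')$ and $\eta(H(M))=H(M')$.
\item[(ii)] There is a diffeomorphism $\psi:P_S\to P_{S'}$ such that a sequence $x_n$ tends to an end $e$ if and only if $\psi(x_n)$ tends to $\eta(e)$.
\end{enumerate}
\end{thm}

Thus $M$ remembers its summands and the way they accumulate at its ends, together with $g$ and $H$, and nothing else about how it was assembled. The theorem reduces the classification of decomposable manifolds to questions about irreducible ones. It does not classify the irreducible manifolds themselves.

\subsection{A motivation (positive scalar curvature)}

Yau \cite[Problem 27]{yau} asked for a classification of the 3-manifolds with a complete metric of positive scalar curvature. An oriented 3-manifold has a complete metric of \emph{uniformly} positive scalar curvature exactly when it is a locally finite connected sum of spherical manifolds and copies of $S^1\times S^2$. The decomposition is due to Gromov \cite{gromov} and Wang \cite{wang}; see \cite{bgs} for another proof and for the converse. With bounded geometry only finitely many types of summand occur \cite{bbm-ricci}, and Theorem \ref{thm:bbm} says which of the sums are diffeomorphic. In general infinitely many types occur. If the scalar curvature is only positive, then one-ended summands such as $S^1\times\R^2$ appear as well; see \cite{bgs,psc}.

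For summands with at most one end, we can make Theorem \ref{thm:main} explicit and say which invariants are realized. A \emph{pattern} consists of the following data.
\begin{itemize}
\item A compact, totally disconnected, metrizable space $Z$, possibly empty, and a set $I_0\subset Z$ of isolated points. We write $E=Z\sm I_0$.
\item A closed set $H\subset E$ and a number $g\in\{0,1,\ldots,\infty\}$, with $g=\infty$ if and only if $H\ne\emptyset$.
\item A countable set $I_1$ and a map $\epsilon:I_1\to E$, such that each point of $E\sm H$ has at most one preimage.
\item A label on each element of $I_0\sqcup I_1$. The label is the diffeomorphism type of an oriented irreducible 3-manifold other than $S^3$ and $\R^3$, closed for $I_0$ and one-ended for $I_1$.
\end{itemize}
An isomorphism of patterns is a homeomorphism $Z\to Z'$ and a bijection $I_1\to I_1'$ that preserve all of the data.

\begin{thm}\label{thm:patterns}
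Diffeomorphism classes of decomposable manifolds whose summands have at most one end are in bijection with isomorphism classes of patterns.
\end{thm}

Under this bijection $E=E(M)$, and $I_0$ and $I_1$ index the closed and the one-ended summands. Combining it with the results quoted above gives the following.

\begin{cor}
Diffeomorphism classes of connected, oriented $3$-manifolds that admit a complete metric of uniformly positive scalar curvature are in bijection with isomorphism classes of patterns in which $I_1=\emptyset$ and every label is spherical.
\end{cor}

\subsection{Case study: sums along a cylinder}

Two examples show what is new in Theorem \ref{thm:main}.

Let $N_1,N_2,\ldots$ be pairwise distinct closed irreducible manifolds other than $S^3$. Given $A\subset\mathbb N$, form $M_A$ from $S^2\times\R$ by summing on $N_n$ at height $n$ if $n\in A$, and at height $-n$ otherwise. The invariants of Theorem \ref{thm:bbm} do not depend on $A$. By Theorem \ref{thm:main}, $M_A\cong M_B$ if and only if $B$ differs from $A$ or from $\mathbb N\sm A$ by a finite set.

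Next, sum copies of $\R P^3$ onto $T^2\times\R$, either at all positive integer heights or at all integer heights. The two results are not diffeomorphic. In each of them, attach a tube $S^2\times[0,1]$ joining height $n$ to height $-n$, for every $n\ge1$. Both manifolds now have one end, and by Theorem \ref{thm:main} they have become diffeomorphic.

In the second example, infinitely many summands have to be moved through infinitely many tubes. Any finite part of such a rearrangement is classical, and the difficulty is to make the whole process converge to a diffeomorphism. We do this by a back-and-forth argument, as in the classification of surfaces by Ker\'ekj\'art\'o and Richards \cite{richards}, which also underlies \cite{bbm}. The invariants $g$ and $H$ are analogous to those in the proper homotopy classification of graphs \cite{admq}.

\subsection{Existence and proper homotopy type}

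Not every 3-manifold is decomposable. Examples were given by Scott \cite{scott} and Maillot \cite{maillot-examples}, and Maillot \cite{maillot-spherical} found a sufficient condition in terms of a Riemannian metric. We complement Theorem \ref{thm:main} with a condition that is necessary and sufficient.

\begin{thm}\label{thm:existence}
A connected, oriented $3$-manifold $M$ is decomposable if and only if $\pi_2(M)$ is generated, as a $\pi_1(M)$-module, by a family of maps $S^2\to M$ whose images are locally finite. In particular, decomposability is invariant under proper homotopy equivalence, and it passes to and from finite covers.
\end{thm}

When the summands are closed, the invariants in Theorem \ref{thm:main} are also homotopy theoretic, apart from the usual ambiguity for lens spaces.

\begin{thm}\label{thm:rigidity}
Let $M,M'$ be decomposable manifolds whose summands are closed and have noncyclic fundamental groups. If $f:M\to M'$ is a proper homotopy equivalence of degree one, then there is a diffeomorphism $M\to M'$ that induces the same map on ends as $f$.
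\end{thm}

\subsection{Section outline}

Section \ref{sec:background} collects elementary facts about sphere systems and ends. In Section \ref{sec:uniqueness} we compare two filling systems in one manifold, which gives the ``only if'' half of Theorem \ref{thm:main}. The ``if'' half is proved in Section \ref{sec:assembly}. Section \ref{sec:applications} deduces Theorems \ref{thm:patterns} and \ref{thm:rigidity}, and Section \ref{sec:existence} proves Theorem \ref{thm:existence}. Geometrization is used only for Theorems \ref{thm:existence} and \ref{thm:rigidity}. For standard 3-manifold topology we refer to \cite{hatcher,hempel}.

\section{Sphere systems and ends}\label{sec:background}

All manifolds are smooth, oriented, and second countable. In this section $U$ is a 3-manifold with compact boundary and finitely many components, and $S$ is a sphere system in its interior. A sequence of points or subsets \emph{diverges} if each compact set meets only finitely many of its terms. The components of complements of compact sets give a neighborhood basis at each end, so:
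\begin{equation}\label{eqn:connected}
\text{if connected sets $C_n$ diverge, $x_n\in C_n$, and $x_n\to e\in E(U)$, then $C_n\to e$.}
\end{equation}

The \emph{trace} of a point $x\in U_S$ is the point $x\in U$ if $x$ is not in a cap, and is the corresponding sphere of $S$ otherwise. The trace of a set is the union of the traces of its points. A sequence of subsets of $U_S$ diverges if and only if the traces do. The trace of a connected set is connected, as one sees by collapsing each sphere of $S$ to a point. A sequence in $U_S$ tends to $e$ if its traces converge to $e$. Every divergent sequence has a subsequence that tends to an end.

\begin{rmk}\label{rmk:caps}
A properly embedded surface in $U_S$ can be isotoped off the caps. First make it miss their centers, and then expand a small ball about each center onto its cap. In particular, each piece diffeomorphic to $\R^3$ is exhausted by balls whose boundaries miss the caps. Adding these boundaries to $S$ cuts that piece into 3-spheres and does not affect $P_S$. We call a filling system \emph{standard} if no piece is $\R^3$. Thus every filling system can be enlarged to a standard one.
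\end{rmk}

\begin{lem}\label{lem:balls}
Let $P\not\cong\R^3$ be a connected irreducible $3$-manifold without boundary, and let $T\subset P$ be a sphere system. The components $t$ of $T$ bound balls $B_t$ that are pairwise nested or disjoint and form a locally finite family.
\end{lem}

\begin{proof}
If $P\cong S^3$, take the balls that miss a fixed point of $P\sm T$. Otherwise each $t$ bounds a unique ball, and by Alexander's theorem any two of these are nested or disjoint. Suppose a connected compact set meets infinitely many $B_t$. It meets only finitely many of their boundaries, so infinitely many $B_t$ contain it. Since each ball contains only finitely many spheres of $T$, these balls form an increasing sequence. Their union is open, and it is closed because $T$ is locally finite. Hence $P\cong\R^3$, a contradiction.
\end{proof}

In the situation of the lemma, let $P^\circ$ be the complement of the interiors of the maximal balls. One component of $P_T$ is obtained by capping $P^\circ$, and it is diffeomorphic to $P$ by a map that is the identity on $P^\circ$. Every other component of $P_T$ is a 3-sphere.

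The \emph{dual graph} $X_S$ has a vertex for each piece and an edge for each sphere. It need not be locally finite. Let $b(S)\in\{0,1,\ldots,\infty\}$ be its first Betti number. A sphere of $S$ is nonseparating in its component of $U$ exactly when its edge lies on a cycle. Let $H(S)\subset E(U)$ be the set of limits of sequences of such spheres.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item[(a)] We have $b(S)=\infty$ if and only if $H(S)\neq\emptyset$.
\item[(b)] Suppose we cut and cap finitely many spheres of $S$, or cut $U$ along a closed surface disjoint from $S$. The result has finitely many components, the same ends, and the same set $H(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), both conditions say that infinitely many edges lie on cycles.

For (b), the manifold changes only in a compact set, and the old graph is recovered from the new one by finitely many moves. Each move identifies two vertices $u,v$ or joins them by an edge. A move changes the number of components by at most one. An edge that lies on a cycle before the move still does so afterwards. An old edge that lies on a cycle only afterwards belongs to every path from $u$ to $v$, and there is such a path, so there are finitely many of these edges.
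\end{proof}

\section{Comparing two filling systems}\label{sec:uniqueness}

In this section we show that the data attached to a filling system depend only on $M$.

\begin{prop}\label{prop:unique}
Let $S$ and $S'$ be standard filling systems in $M$.
\begin{enumerate}
\item[(a)] There is a diffeomorphism $\psi:P_S\to P_{S'}$ such that $x_n$ tends to an end $e$ if and only if $\psi(x_n)$ tends to $e$.
\item[(b)] We have $g(M)=b(S)$ and $H(M)=H(S)$.
\end{enumerate}
\end{prop}

For closed $M$, the classical proof \cite{milnor,hatcher} removes the circles of $S\cap S'$ one at a time. To keep control at infinity, we do all of the surgeries at once.

\subsection{Cutting along two systems}\label{sec:cutting}

Let $S,S'$ be any two transverse sphere systems in $M$. The boundary of each cap of $M_S$ contains finitely many circles of $S\cap S'$. Span these by disjoint disks in the cap, making the same choice in the two caps that belong to one sphere. The disks, together with the planar surfaces into which $S$ cuts $S'$, form a sphere system $T\subset M_S$. Define $T'\subset M_{S'}$ symmetrically.

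Let $N$ be the complement of an open regular neighborhood of $S\cup S'$. Its boundary is a union of compact planar \emph{faces}, each parallel into $S$ or into $S'$, which meet along \emph{corner circles}. Attach a 2-handle along every corner circle. The new boundary has one sphere for each face. Fill each of these spheres with a 3-handle, and call the result $\widehat N$.

\begin{lem}\label{lem:commute}
There are diffeomorphisms $(M_S)_T\cong\widehat N\cong(M_{S'})_{T'}$ that are the identity on $N$.
\end{lem}

\begin{proof}
The disks cut the caps of $M_S$ into balls, one for each $S$-face. So $M_S$ cut along $T$ is obtained from $N$ by gluing a ball along each $S$-face $F$. This has the same effect as attaching a 2-handle along each circle of $\partial F$ and filling the resulting sphere with a 3-handle. Every corner circle bounds exactly one $S$-face, so all of the 2-handles are now present. The remaining boundary spheres correspond to the $S'$-faces, and capping them gives $\widehat N$. The second diffeomorphism follows by symmetry.
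\end{proof}

\subsection{Proof of Proposition \ref{prop:unique}}

\paragraph{The summands.}
After a small isotopy, $S$ and $S'$ are transverse. Let $\widehat N^*$ be the union of the components of $\widehat N$ other than 3-spheres, and let $N^*=N\cap\widehat N^*$. Apply Lemma \ref{lem:balls}, and the paragraph after it, to each piece of $M_S$. With Lemma \ref{lem:commute}, this gives a diffeomorphism $\alpha:\widehat N^*\to P_S$ that is the identity on $N^*$. In the same way we get $\alpha':\widehat N^*\to P_{S'}$. Set $\psi=\alpha'\circ\alpha^{-1}$.

A sequence that tends to an end diverges, so it is enough to consider a divergent sequence $z_n\in\widehat N^*$. The handles of $\widehat N^*$ are compact, connected, and locally finite, and each of them meets $N^*$. Hence there are divergent connected sets $D_n\subset\widehat N^*$, each containing $z_n$ and a point $y_n\in N^*$. The traces of $\alpha(D_n)$ and of $\alpha'(D_n)$ are divergent connected subsets of $M$ containing $y_n$. By \eqref{eqn:connected}, the sequence $\alpha(z_n)$ tends to $e$ if and only if $y_n\to e$, and the same is true of $\alpha'(z_n)$. This proves (a).

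\paragraph{The nonseparating spheres.}
Clearly $g(M)\ge b(S)$ and $H(M)\supset H(S)$. For the converses, let $S'$ now be an arbitrary sphere system transverse to $S$. Form $T\subset M_S$, and choose balls $B_t$ as in Lemma \ref{lem:balls}. For a component $\sigma$ of $S'$, let $C_\sigma$ be the union of the traces of the $B_t$, as $t$ runs over the finitely many spheres made from parts of $\sigma$. The sets $C_\sigma$ are compact, connected, and locally finite, and $\sigma\subset C_\sigma$.

Remove the caps from these $B_t$ and add the results. We get a mod 2 chain in $M$ whose boundary is $\sigma$ plus a cycle supported in $S\cap C_\sigma$. Therefore
\begin{equation}\label{eqn:homologous}
\text{$\sigma$ is homologous mod 2 to a sum of spheres of $S$ that lie in $C_\sigma$.}
\end{equation}
In particular, intersection with $\sigma$ defines a class in the image of $H^1(X_S;\Z/2)\to H^1(M;\Z/2)$. Disjoint spheres whose union does not separate define linearly independent classes. Hence $g(M)\le b(S)$.

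Given $e\in H(M)$, take $S'$ to consist of disjoint nonseparating spheres $\sigma_n\to e$. By \eqref{eqn:homologous}, each $C_{\sigma_n}$ contains a nonseparating sphere of $S$, and by \eqref{eqn:connected} these spheres converge to $e$. Thus $e\in H(S)$, which proves (b). \qed

\section{Reassembling a manifold from its pieces}\label{sec:assembly}

In this section we construct the diffeomorphism in Theorem \ref{thm:main}. Irreducibility plays no role here, and the induction requires us to allow boundary.

Let $Y$ be a 3-manifold with compact boundary, possibly with infinitely many components. A \emph{tube family} $J$ in $Y$ is a locally finite collection of disjoint balls in $\Int Y$, arranged in pairs. Each pair, called a \emph{tube}, comes with an orientation-reversing diffeomorphism between its two boundary spheres. Let $Y(J)$ be the result of removing the interiors of the balls and making these identifications. The glued spheres form a sphere system $S$ with $Y(J)_S=Y$, and we write $b(J)$ and $H(J)$ for $b(S)$ and $H(S)$.

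Suppose that $U=Y(J)$ and $U'=Y'(J')$ are connected, and that $Y$ and $Y'$ are each the disjoint union of the same manifold $Q$ with some copies of $S^3$. Then $\partial U=\partial Q=\partial U'$. We say that $U$ and $U'$ \emph{match} via a homeomorphism $\eta:E(U)\to E(U')$ if
\begin{enumerate}
\item[(M1)] a sequence in $Q$ tends to $e$ in $U$ if and only if it tends to $\eta(e)$ in $U'$;
\item[(M2)] $b(J)=b(J')$ and $\eta(H(J))=H(J')$.
\end{enumerate}

\begin{thm}\label{thm:match}
If $U$ and $U'$ match via $\eta$, then there is a diffeomorphism $U\to U'$ that is the identity near the boundary and induces $\eta$.
\end{thm}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rmk:caps}, we may assume that $S$ and $S'$ are standard. If $f:M\to M'$ is a diffeomorphism inducing $\eta$, then (i) is clear, and (ii) follows from Proposition \ref{prop:unique}(a) applied to $f(S)$ and $S'$.

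Conversely, assume (i) and (ii). Use $\psi$ to identify $P_S$ and $P_{S'}$ with a single manifold $Q$. Then (M1) is (ii), and (M2) follows from (i) by Proposition \ref{prop:unique}(b). Now apply Theorem \ref{thm:match}.
\end{proof}

The proof of Theorem \ref{thm:match} rests on the following form of the fact that connected sum is well defined.

\begin{lem}\label{lem:disk}
Let $J,J'$ be tube families in $Y$ such that $Y(J)$ and $Y(J')$ are connected. Suppose that $J\sm J'$ and $J'\sm J$ are finite and have the same size. Then there is a diffeomorphism $Y(J)\to Y(J')$ that is the identity near the boundary and outside a compact set.
\end{lem}

\begin{proof}
Let $k=|J\sm J'|$. The manifold $Y(J\cap J')$ has a finite number $c$ of components. A tube between two components forms their connected sum, and a tube within one component adds a summand $S^1\times S^2$. So each of $Y(J)$ and $Y(J')$ is the connected sum of these $c$ components with $k-c+1$ copies of $S^1\times S^2$. By the disk theorem, any two ways of forming this sum are related by a diffeomorphism that is the identity outside a compact subset of the interior.
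\end{proof}

The next proposition is the inductive step.

\begin{prop}\label{prop:step}
Suppose that $U$ and $U'$ match via $\eta$, and let $L\subset U$ be compact. Then there are a compact submanifold $C\subset U$, containing a neighborhood of $L\cup\partial U$, and an embedding $f:C\to U'$, equal to the identity near $\partial U$, with the following property. The components $U_1,\ldots,U_k$ of the closure of $U\sm C$ correspond bijectively to the components $U_1',\ldots,U_k'$ of the closure of $U'\sm f(C)$, and $U_i$ matches $U_i'$ via the restriction of $\eta$, with boundaries identified by $f$.
\end{prop}

\begin{proof}
We may join a new 3-sphere to $Y$ by a single tube, or insert a new 3-sphere in the middle of an existing tube. Doing this finitely many times does not change $U$ or affect (M1) and (M2). The same goes for $Y'$.

Suppose first that $U$ is compact. Then so is $U'$, and after adding 3-spheres we have $Y=Y'$. The two dual graphs are connected and have the same vertices and the same Betti number, so $|J|=|J'|$. Lemma \ref{lem:disk} proves the proposition with $C=U$. From now on we assume that $U$ is noncompact.

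\medskip\noindent{\it Step 1: cutting $U$.}
Choose a nonempty compact submanifold $K\subset Y$ of codimension zero whose frontier misses the balls of $J$. Take it large enough to be a neighborhood of $\partial Y$ and of every point whose trace meets $L$. Finitely many tubes have exactly one ball in $K$. Insert a 3-sphere in each of them, and add to $K$ a hemisphere that contains the ball leading back to $K$ and misses the other ball. Now every tube has both balls in $K$ or neither.

Finitely many of the 3-spheres of $Y\sm Q$ meet $K$. Add the same number of new 3-spheres to $Y'$, and regard both sets as part of $Q$. Thus $K\subset Q$. Let $J_K$ be the set of tubes of $J$ in $K$, and let $C=K(J_K)\subset U$.

The closure of $U\sm C$ has finitely many components $U_1,\ldots,U_k$. Write $U_i=Y_i(J_i)$, where $Y_i$ is a union of components of the closure of $Y\sm K$. Then $Y_i$ is the disjoint union of $Q_i=Q\cap Y_i$ with some 3-spheres. By Lemma \ref{lem:finite}(b),
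\[E(U)=\bigsqcup_i E(U_i)\qquad\text{and}\qquad H(J_i)=H(J)\cap E(U_i).\]

\medskip\noindent{\it Step 2: sorting the tubes of $U'$.}
The sets $A_i=\eta(E(U_i))$ partition $E(U')$ into closed and open sets, some possibly empty. So there are a compact set $D\subset U'$ and a partition of $U'\sm D$ into open sets $W_i$, where $W_i$ is a neighborhood of $A_i$.

We claim that every point of $Q_i$ outside some compact set has its $U'$-trace in $W_i$. If not, there is a divergent sequence of exceptions. A subsequence tends, in $U$, to some $e\in E(U_i)$. By (M1) it tends in $U'$ to $\eta(e)\in A_i$, which is a contradiction.

Each 3-sphere of $Y'\sm Q$ has connected trace, and all but finitely many of these traces miss $D$. Assign such a 3-sphere to the index $i$ if its trace lies in $W_i$, and assign the finitely many others arbitrarily. Let $Y_i'$ be the union of $Q_i$ and the 3-spheres assigned to $i$, so that
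\[Y'=K\cup Y_1'\cup\cdots\cup Y_k'.\]
Outside a compact subset of $Y'$, a point lies in $Y_i'$ if and only if its trace lies in $W_i$. The two balls of a tube have the same trace. Hence all but finitely many tubes of $J'$ have both balls in the interior of a single $Y_i'$.

Let $J_i'$ be the set of tubes of $J'$ with both balls in $\Int Y_i'$, and let $V_i=Y_i'(J_i')$. By Lemma \ref{lem:finite}(b), $V_i$ has finitely many components, and
\[E(V_i)=A_i\qquad\text{and}\qquad H(J_i')=H(J')\cap A_i=\eta(H(J_i)).\]
Moreover (M1) holds for $U_i$ and $V_i$, with $Q_i$ in place of $Q$. None of these properties is affected by changing finitely many tubes of $J_i'$.

\medskip\noindent{\it Step 3: correcting the number of tubes.}
Add finitely many tubes to $J_i'$ to make $V_i$ connected. By Lemma \ref{lem:finite}(a), the numbers $b(J_i)$ and $b(J_i')$ are both finite or both infinite. If they are finite, add tubes to $J_i'$, or delete nonseparating tubes one at a time, until they are equal. Now $U_i$ matches $V_i$.

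Let $J''=J_K\cup J_1'\cup\cdots\cup J_k'$. This is a tube family in $Y'$, and
\[Y'(J'')=C\cup V_1\cup\cdots\cup V_k.\]
This manifold is connected, because it is obtained from $U$ by replacing each $U_i$ with a connected manifold that has the same boundary. The families $J'$ and $J''$ differ in finitely many tubes. Set $d=|J''\sm J'|-|J'\sm J''|$. We arrange that $d=0$.

Suppose $b(J)<\infty$. The dual graph of $J$ is obtained from the disjoint union of the graphs of $J_K,J_1,\ldots,J_k$ by identifying vertices that lie in the same component of $Q$. The graph of $J''$ is obtained from those of $J_K,J_1',\ldots,J_k'$ by the same finite set of identifications. The graphs of $J_i$ and $J_i'$ are connected and have equal Betti numbers, so $b(J'')=b(J)=b(J')$. On the other hand, the graphs of $J'$ and $J''$ are connected and have the same vertices, so $d=b(J'')-b(J')$. Thus $d=0$.

Suppose $b(J)=\infty$. Then $b(J_i')=\infty$ for some $i$. Add $|d|$ tubes to this $J_i'$, or delete $|d|$ nonseparating tubes from it one at a time, so that $d$ becomes $0$. The manifolds $U_i$ and $V_i$ still match.

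In both cases, Lemma \ref{lem:disk} gives a diffeomorphism $\theta:Y'(J'')\to U'$ that is the identity near the boundary and outside a compact set. Take $f=\theta|_C$ and $U_i'=\theta(V_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}]
Fix compact exhaustions $L_n$ of $U$ and $L_n'$ of $U'$. Apply Proposition \ref{prop:step} with $L=L_1$. Matching is a symmetric relation, so we may next apply the proposition to each pair $(U_i',U_i)$, with the compact set $L_2'\cap U_i'$. Continue in this way, alternating sides.

We obtain compact submanifolds $C_1\subset C_2\subset\cdots$ of $U$ and embeddings $f_n:C_n\to U'$, each extending the one before, with $L_n\subset C_n$ for odd $n$ and $L_n'\subset f_n(C_n)$ for even $n$. The extensions are smooth because at every stage the new embedding is the identity near the boundary. Their union is a diffeomorphism $f:U\to U'$.

For each $n$, and each component $W$ of the closure of $U\sm C_n$, we have $E(f(W))=\eta(E(W))$. The sets $E(W)$ form a basis for $E(U)$, so $f$ induces $\eta$.
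\end{proof}

\section{Summands with at most one end}\label{sec:applications}

In this section we deduce Theorems \ref{thm:patterns} and \ref{thm:rigidity} from Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:patterns}}

Let $S$ be a standard filling system in $M$ whose summands $P_i$ have at most one end. Choose a point of $M\sm S$ in each closed summand, and let $I_0$ be the set of these points. Let $Z=I_0\cup E(M)$, as a subspace of the end compactification of $M$. Let $I_1$ index the one-ended summands, and let $\epsilon(i)$ be the end of $M$ to which the divergent sequences in $P_i$ tend. Finally, set $g=g(M)$ and $H=H(M)$.

\paragraph{These data form a pattern.}
The condition on $g$ and $H$ follows from Lemma \ref{lem:finite}(a) and Proposition \ref{prop:unique}(b). Suppose that $\epsilon(i)=\epsilon(j)=e$ with $i\ne j$. Fix an edge path $\delta$ in $X_S$ from $P_i$ to $P_j$. Every connected neighborhood of $e$ contains a path from $P_i$ to $P_j$. If the neighborhood is small, then this path crosses none of the spheres of $\delta$, so it crosses a nonseparating sphere of $S$. Hence $e\in H$.

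\paragraph{The pattern is a complete invariant.}
Every divergent sequence in $P_S$ has a subsequence of one of three kinds. It may lie in a single one-ended summand $P_i$, and then it tends to $\epsilon(i)$. It may lie in distinct closed summands, and then by \eqref{eqn:connected} it tends to $e$ exactly when the corresponding points of $I_0$ do. Or it may lie in distinct one-ended summands $P_{i_n}$, and then by \eqref{eqn:connected} it tends to $e$ exactly when $\epsilon(i_n)\to e$.

Therefore a pair $(\eta,\psi)$ satisfies conditions (i) and (ii) of Theorem \ref{thm:main} if and only if $\eta$ and the bijection of summands given by $\psi$ define an isomorphism of patterns. So two manifolds are diffeomorphic if and only if their patterns are isomorphic.

\paragraph{Every pattern occurs.}
Given a pattern, enlarge $Z$ to a compact metric space $Z^+$ by adding $g$ isolated points whose set of accumulation points is $H$. Label the new points $S^1\times S^2$. If $Z^+$ is empty, take $M=S^3$. Otherwise enumerate the countable set $\Delta$ consisting of the isolated points of $Z^+$ and the points of $\epsilon(I_1)\sm H$.

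We define a rooted tree whose vertices are nonempty closed and open subsets of $Z^+$. The root is $Z^+$. Given a vertex $A$ at level $n$, let $z_A$ be the first point of $\Delta$ in $A$, or any point of $A$ if there is none. Partition $A\sm\{z_A\}$ into compact open sets of diameter less than $2^{-n}$, and take these to be the children of $A$. There are finitely many children when $z_A$ is isolated. Each point of $\Delta$ equals $z_A$ for exactly one $A$, and the vertices separate the points of $Z^+$.

Assign a manifold $N_A$ to each vertex. It is the label of $z_A$ if $z_A\notin E$, the label of $i$ if $z_A=\epsilon(i)\notin H$, and $\R^3$ otherwise. Let $M_0$ be the connected sum of the $N_A$ along the tree, formed using a locally finite family of balls in each $N_A$.

The manifold $M_0$ has one end for each noncompact $N_A$ and one for each ray from the root. The rays correspond to the points of $Z^+$ that are not of the form $z_A$, all of which lie in $E$. So $Z^+$ is in bijection with the compact space formed by $E(M_0)$ and one point from each closed $N_A$. Each vertex other than the root corresponds to one side of a sphere in $M_0$, so the bijection is a homeomorphism. By Proposition \ref{prop:unique}(b), $M_0$ has the given pattern, except that the summands with $\epsilon(i)\in H$ are missing.

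For these indices $i$, choose a locally finite family of proper rays $r_i\subset M_0$ with $r_i\to\epsilon(i)$. Take a manifold $P_i$ with the label of $i$, and join a divergent sequence in $P_i$ to a divergent sequence on $r_i$ by tubes. Call the result $M$.

A $\{0,1\}$-valued function on $M_0$ that is locally constant outside a compact set is eventually constant on every $r_i$, and is constant on all but finitely many of them. Since $P_i$ has one end, the function extends to one of the same kind on $M$, uniquely up to changes on a compact set. Hence $E(M)=E(M_0)$, and the end of $P_i$ is $\epsilon(i)$.

Finally, enlarge a standard filling system of $M_0$ by the spheres of the new tubes. Each sphere that is new, or newly nonseparating, meets some $r_i$. Such spheres accumulate only in the closed set $H$, so $H(M)=H$. Thus $M$ has the given pattern. \qed

\subsection{Proof of Theorem \ref{thm:rigidity}}

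Take standard filling systems $S,S'$, so that all pieces are closed, and let $\eta$ be the map on ends induced by $f$. The group $\pi_1(M)$ is the free product of $\pi_1(X_S)$ and the groups $G_i=\pi_1(P_i)$. Each $G_i$ is freely indecomposable and noncyclic. By the Kurosh subgroup theorem, we can index the summands $P_i'$ of $M'$ so that $f_*$ carries $G_i$ onto a conjugate of $G_i'=\pi_1(P_i')$. In particular, $f_*$ descends to an isomorphism $\pi_1(X_S)\cong\pi_1(X_{S'})$, and so $g(M)=g(M')$.

Since the pieces are compact, each end has a basis of neighborhoods bounded by spheres of $S$. By Lemma \ref{lem:finite}, it follows that $e\in H(M)$ if and only if every neighborhood of $e$ contains a loop that is essential in $X_S$. Hence $\eta(H(M))=H(M')$.

Choose a ball in $P_i'$ that contains all of its caps. The complement of this ball lies in $M'$, and collapsing the rest of $M'$ to a point gives a map $c_i:M'\to P_i'$. This map is an isomorphism on $G_i'$ and is trivial on $G_j'$ for $j\ne i$. Since $c_if$ is nontrivial on $G_i$, the image under $f$ of the trace of $P_i$ meets the trace of $P_i'$. By \eqref{eqn:connected}, a sequence of summands $P_{i_n}$ tends to $e$ if and only if $P'_{i_n}$ tends to $\eta(e)$. By Theorem \ref{thm:main}, it remains to show that $P_i\cong P_i'$ as oriented manifolds.

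The map $c_if$ is constant outside a compact connected submanifold that is bounded by spheres of $S$ and contains the trace of $P_i$. Capping this submanifold gives a degree one map to $P_i'$ from a closed connected sum of finitely many $P_j$ and copies of $S^1\times S^2$. In group homology, the fundamental class of this sum is $\sum_j[P_j]$. Since $c_if$ is trivial on $G_j$ for $j\neq i$, the isomorphism $G_i\to G_i'$ that it induces sends $[P_i]\in H_3(G_i)$ to $[P_i']\in H_3(G_i')$.

We use the following consequence of geometrization \cite[Thm.~2.1.2]{afw}. Closed orientable prime 3-manifolds with isomorphic fundamental groups are diffeomorphic, ignoring orientation, unless they are lens spaces; and if they are not spherical, then every isomorphism is induced by such a diffeomorphism. This finishes the proof when $G_i$ is infinite, since then $[P_i]$ generates $H_3(G_i)\cong\Z$.

When $G=G_i$ is finite, it is enough to show that no automorphism $\phi$ of $G$ acts by $-1$ on $H_3(G)\cong\Z/|G|$. We restrict to an invariant cyclic subgroup, as in Bregman--Tshishiku \cite[\S6]{bt}. Replacing $\phi$ by an odd power, we may assume that its order is a power of 2. Then $\phi$ preserves a Sylow 2-subgroup. Since $G$ is a noncyclic spherical group, this subgroup is generalized quaternion or cyclic of order at least 4; see the list in \cite{milnor-groups}. In either case it has an odd number of cyclic subgroups of order 4, so $\phi$ preserves one of them. The corresponding lens space cover shows that $H_3(\Z/4)\cong\Z/4$ injects into $H_3(G)$. But every automorphism of $\Z/4$ acts on $H_3(\Z/4)$ by a square, hence trivially. So $\phi$ does not act by $-1$. \qed

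\section{Existence of filling systems}\label{sec:existence}

In this section we prove Theorem \ref{thm:existence}. We begin with a standard reformulation of the filling condition.

\begin{lem}\label{lem:pi2}
Let $S$ be a sphere system in a connected $3$-manifold $U$, possibly with boundary. Then $S$ is filling if and only if its components generate $\pi_2(U)$ as a $\pi_1(U)$-module.
\end{lem}

\begin{proof}
Let $U^+$ be obtained by attaching a 3-cell to $U$ along each sphere of $S$. Then $\pi_2(U^+)$ is the quotient of $\pi_2(U)$ by the submodule that $S$ generates. The space $U^+$ is homotopy equivalent to a wedge of the pieces and some circles. Passing to universal covers, we see that $\pi_2(U^+)=0$ if and only if every piece has $\pi_2=0$.

An irreducible orientable manifold has $\pi_2=0$ by the sphere theorem. Conversely, a null-homotopic embedded sphere bounds a compact contractible submanifold \cite[Ch.~3]{hatcher}, and this is a ball by the Poincar\'e conjecture.
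\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma \ref{lem:pi2}, the components of a filling system form a locally finite generating family.

Conversely, suppose we are given a locally finite generating family of maps $S^2\to M$. Choose an exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ by compact submanifolds, each in the interior of the next, so that any generator that meets $K_n$ lies in $\Int K_{n+1}$. For $m\ge0$, set
\[C_m=K_{2m+3}\sm\Int K_{2m}.\]
Every generator lies in some $C_m$, and $C_m\cap C_{m'}=\emptyset$ when $|m-m'|\ge2$.

By Kneser's theorem, each compact manifold $C_m$ has a finite filling system $S_m$. By Lemma \ref{lem:pi2}, it generates $\pi_2$ of each component of $C_m$. Let $S$ be the union of the $S_m$ with $m$ even, and let $S'$ be the union of those with $m$ odd. Each of $S$ and $S'$ is a sphere system in $M$, and together they generate $\pi_2(M)$.

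Make $S$ and $S'$ transverse, and form $T\subset M_S$ as in Section \ref{sec:cutting}. By Remark \ref{rmk:caps}, we may isotope $T$ off the caps, so that $S\cup T$ is a sphere system in $M$. Once 3-cells are attached along $S$, each sphere of $S'$ becomes a sum of $\pi_1$-translates of spheres of $T$. Hence $S\cup T$ generates $\pi_2(M)$, and by Lemma \ref{lem:pi2} it is filling.

For the last assertion, a proper homotopy equivalence or a finite covering map carries a locally finite generating family to another such family. In the other direction, the set of all lifts of such a family to a cover is again locally finite and generating.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afw} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{admq} R.~Ayala, E.~Dom\'inguez, A.~M\'arquez, and A.~Quintero, \emph{Proper homotopy classification of graphs}, Bull. London Math. Soc. \textbf{22} (1990).

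\bibitem{bgs} F.~Balacheff, T.~Gil Moreno de Mora Sard\`a, and S.~Sabourau, \emph{Complete 3-manifolds of positive scalar curvature with quadratic decay}, arXiv:2407.07198.

\bibitem{bbm-ricci} L.~Bessi\`eres, G.~Besson, and S.~Maillot, \emph{Ricci flow on open 3-manifolds and positive scalar curvature}, Geom. Topol. \textbf{15} (2011).

\bibitem{bbm} L.~Bessi\`eres, G.~Besson, and S.~Maillot, \emph{Open 3-manifolds which are connected sums of closed ones}, arXiv:2001.11883.

\bibitem{bt} C.~Bregman and B.~Tshishiku, \emph{Sphere decomposition for finite subgroups of 3-manifold mapping class groups}, arXiv:2610.31798.

\bibitem{gromov} M.~Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in scalar curvature, Vol.~1, World Scientific, 2023.

\bibitem{hatcher} A.~Hatcher, \emph{Notes on basic 3-manifold topology}.

\bibitem{hempel} J.~Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

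\bibitem{maillot-spherical} S.~Maillot, \emph{A spherical decomposition for Riemannian open 3-manifolds}, Geom. Funct. Anal. \textbf{17} (2007).

\bibitem{maillot-examples} S.~Maillot, \emph{Some open 3-manifolds and 3-orbifolds without locally finite canonical decompositions}, arXiv:0802.1438.

\bibitem{milnor-groups} J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957).

\bibitem{milnor} J.~Milnor, \emph{A unique decomposition theorem for 3-manifolds}, Amer. J. Math. \textbf{84} (1962).

\bibitem{richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963).

\bibitem{scott} P.~Scott, \emph{Fundamental groups of non-compact 3-manifolds}, Proc. London Math. Soc. \textbf{34} (1977).

\bibitem{wang} J.~Wang, \emph{Topology of 3-manifolds with uniformly positive scalar curvature}, arXiv:2212.14383.

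\bibitem{yau} S.-T.~Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Studies 102, Princeton University Press, 1982.

\bibitem{psc} \emph{On the classification of 3-manifolds admitting positive scalar curvature}, preprint, arXiv:2612.20634.

\end{thebibliography}

\end{document}
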